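\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{An elementary proof of energy decay on the torus\\ for damping of finite regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Kleinhenz proved polynomial energy decay, at rates up to $1/t^{4/5-\e}$, for damped waves on the torus when the damping is invariant in one direction and is a sum of squares of sufficiently regular functions. We give a short proof of this theorem using Taylor's formula and variation of constants. The proof needs no sum of squares and gives faster decay: the rate is $1/t^{7/8}$ under the hypotheses of the original theorem, and $1/t^{1-\e}$ when the damping is smooth.
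\end{abstract}

\section{Introduction}
Consider the damped wave equation on $\T^2=(\Rb/2\pi\Zb)_x\times(\Rb/2\pi\Zb)_y$,
\[
\begin{cases}
\partial_t^2 v-\Delta v+W\partial_t v=0, & t>0,\\
(v,\partial_t v)|_{t=0}=(v_0,v_1)\in H^2(\T^2)\times H^1(\T^2),
\end{cases}
\]
with a bounded damping $W\geq0$ and with energy
\[
E(t)=\frac12\int_{\T^2}|\nabla v|^2+|\partial_t v|^2\,dx\,dy .
\]
We ask for which $\alpha>0$ there is a constant $C$ such that every solution satisfies
\begin{equation}\label{decay}
E(t)^{1/2}\leq C(1+t)^{-\alpha}\left(\|v_0\|_{H^2}+\|v_1\|_{H^1}\right).
\end{equation}
Throughout, $W=W(x)$ depends only on $x$, and there are $\sigma\in(0,\pi)$ and $c_0>0$ with
\begin{equation}\label{positive}
W(x)\geq c_0\quad\text{for }\sigma<|x|\leq\pi .
\end{equation}
We write $U=(-\sigma-\sigma_1,\sigma+\sigma_1)$, where $\sigma_1\in(0,\pi-\sigma)$ is arbitrary.

Our purpose is to give a simple proof of the main theorem of \cite{Kle}.

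\begin{theorem}[{\cite[Theorem 1.3]{Kle}}]\label{original}
Assume \eqref{positive}, and assume that on $U$ the damping is a finite sum of squares of nonnegative functions in $W^{k_0,\infty}(U)$, where $k_0\geq9$. Then \eqref{decay} holds with $\alpha=\frac{2}{\tau_{min}+2}$ for every
\[
\tau_{min}>\max\left(\frac{k_0+2}{2k_0-4},\frac{7}{k_0-1}\right).
\]
\end{theorem}

For smooth damping, \cite{Kle} deduces \eqref{decay} for all $\alpha<4/5$. The argument given here reaches further.

\begin{theorem}\label{smooth}
Assume \eqref{positive} and $W\in C^\infty(U)$. Then \eqref{decay} holds for every $\alpha<1$.
\end{theorem}

What we prove is the following statement, which contains the previous two.

\begin{theorem}\label{main}
Assume \eqref{positive} and $W\in W^{m,\infty}(U)$ for an integer $m\geq2$. Then \eqref{decay} holds with
\[
\alpha=\frac{2m+3}{2m+6}.
\]
\end{theorem}

\noindent\textbf{Remarks}
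\begin{itemize}
\item To deduce Theorem \ref{original}, note that $W^{k_0,\infty}(U)$ is an algebra. So Theorem \ref{main} applies with $m=k_0\geq 9$ and gives an exponent of at least $7/8$. Every admissible $\tau_{min}$ exceeds $1/2$, so $\frac{2}{\tau_{min}+2}<\frac45<\frac78$.
\item To deduce Theorem \ref{smooth}, shrink $\sigma_1$ and take $m$ large. It is asked in \cite[Section 1]{Kle} whether a smooth damping vanishing like $e^{-1/x}\sin(1/x)^2$ gives decay at $1/t^{1-\e}$ or is limited to $1/t^{4/5}$. Theorem \ref{smooth} shows that the first alternative holds.
\item We do not claim that the exponent in Theorem \ref{main} is optimal. By \cite{Kle19}, no exponent above $\frac{m+2}{m+3}$ is possible under its hypotheses, so the loss $1-\alpha$ is within a factor $3/2$ of the best possible.
\end{itemize}

For continuous damping, exponential decay of the energy is characterized by the geometric control condition \cite{Ral69,RT75}, which fails here if $W$ has a zero. Anantharaman and L\'eautaud \cite{AL14} proved \eqref{decay} on the torus with $\alpha=1/2$ when $W$ is positive on an open set, and ruled out $\alpha>1$ when $W$ vanishes on a strip. They obtained exponents close to $1$ for regular damping with $|\nabla W|\leq CW^{1-\e}$ and $\e$ small. Earlier results under derivative bounds of this kind are due to Burq and Hitrik \cite{BH07}.

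For damping equal to $(|x|-\sigma)_+^{\gamma}$ near $[-\sigma,\sigma]$, the sharp exponent is $\frac{\gamma+2}{\gamma+3}$. The obstruction is in \cite{Kle19}, and Datchev and Kleinhenz \cite{DK20} proved the decay by a Morawetz multiplier method. That method is extended to general derivative bounds in \cite{Kle25}. For a sum of squares the bound available is $|W'|\leq CW^{1/2}$, and with this information alone \cite{Kle25} gives $\alpha=3/4$, which falls short of Theorem \ref{original} for large $k_0$. The proof of Theorem \ref{original} in \cite{Kle} combines a positive commutator, an elliptic parametrix at a second microlocal scale, and a calculus for symbols of finite regularity.

The ingredients of our proof are known. The reduction to one dimension and the damping estimate below are as in \cite{Kle,DK20}. Splitting the torus at a frequency dependent level of $W$ is an idea from \cite{BH07,AL14}, also used in \cite{Kle25}. Lemma \ref{layer} comes from the Landau--Kolmogorov inequality on an interval. Lemma \ref{propagation} is a form of the one dimensional control estimate of Burq and Zworski \cite{BZ04}, which was applied to damped waves in \cite{BH07}. A version on the circle, with the same constant $\delta^{-3}$, is due to Tao \cite{Tao20}. We include proofs of both lemmas. What appears to be new is to apply them to each component of a sublevel set of $W$ separately, at the scale of that component. This removes the need for a pointwise bound on $W'$ in terms of $W$.

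\subsection{Outline of Proof}
We quote one result, the theorem of Borichev and Tomilov \cite{BT10} in the form of \cite[Proposition 2.4]{AL14}. It states that, provided $W^{1/2}$ annihilates no eigenfunction of $\Delta$, the decay \eqref{decay} is equivalent to
\begin{equation}\label{resolvent}
\|(-\Delta+iqW-q^2)^{-1}\|_{L^2(\T^2)\to L^2(\T^2)}\leq Cq^{1/\alpha-1}\quad\text{for all large }q.
\end{equation}
The proviso follows from \eqref{positive}, because eigenfunctions are trigonometric polynomials. For the exponent in Theorem \ref{main} we have $1/\alpha-1=\frac{3}{2m+3}$.

The operator in \eqref{resolvent} is Fredholm of index zero from $H^2$ to $L^2$, so an a priori estimate suffices. On the $k$th Fourier mode in $y$ it gives the equation
\begin{equation}\label{ode}
-u''+iqWu-\beta u=f,\qquad u\in H^2(\Rb/2\pi\Zb),
\end{equation}
with horizontal energy $\beta=q^2-k^2$. From now on $\|\cdot\|$ is the norm of $L^2(\Rb/2\pi\Zb)$, integrals with no domain are over $\Rb/2\pi\Zb$, and $C$ denotes constants depending only on $W$ and $m$. By Parseval's identity, \eqref{resolvent} follows once we show that solutions of \eqref{ode} satisfy
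\begin{equation}\label{low}
\|u\|\leq\|f\|\qquad\text{if }\beta\leq-1,
\end{equation}
and, for all $q$ above a threshold independent of $\beta$,
\begin{equation}\label{high}
\|u\|\leq Cq^{\frac{3}{2m+3}}\|f\|\qquad\text{if }\beta\geq-1 .
\end{equation}

Section \ref{lowsection} proves \eqref{low}. For \eqref{high} we fix a small level $\lambda$. Where $W\geq\lambda$, the damping controls $u$ directly. The set $\{W<\lambda\}$ is a union of intervals, about whose number and lengths we know nothing. However, the regularity of $W$ forces $W\geq\lambda/2$ on a \emph{fraction} $c\lambda^{1/m}$ of each of them, and the cost of controlling $u$ on an interval from a subinterval depends only on this fraction. Section \ref{highsection} states these two facts and deduces \eqref{high}. They are proved in Sections \ref{layersection} and \ref{propagationsection}.

\section{Proof of the low horizontal energy estimate \eqref{low}}\label{lowsection}
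Pairing \eqref{ode} with $u$ gives
\begin{equation}\label{pairing}
\|u'\|^2-\beta\|u\|^2+iq\int W|u|^2=\int f\bar u .
\end{equation}
When $\beta\leq-1$ the real part gives $\|u\|^2\leq\|f\|\,\|u\|$, which proves \eqref{low}. \qed

\section{Proof of the high horizontal energy estimate \eqref{high}}\label{highsection}

\subsection{Damping Estimate}
For every real $\beta$ and $q>0$, the imaginary part of \eqref{pairing} gives
\begin{equation}\label{damping}
\int W|u|^2\leq q^{-1}\|f\|\,\|u\| .
\end{equation}

\subsection{Sublevel Set Estimate}
Let $0<\lambda<\min(1,c_0)$. By \eqref{positive}, the set $\{W<\lambda\}$ lies in $[-\sigma,\sigma]$. Since $W$ is continuous on $U$, this set is open. It is therefore a union of at most countably many disjoint intervals $J=(a,a+L)$, its components. Each has $L<2\pi$ and $W(a)=\lambda$.

\begin{lemma}\label{layer}
There is $c\in(0,1)$, depending only on $W$ and $m$, such that for every $\lambda$ as above and every component $(a,a+L)$ of $\{W<\lambda\}$,
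\[
W\geq\lambda/2\quad\text{on }(a,a+\delta L),\qquad\text{where }\delta=c\lambda^{1/m}.
\]
\end{lemma}

\subsection{Propagation Estimate}
The second lemma concerns the undamped equation on an interval. No boundary condition is imposed.

\begin{lemma}\label{propagation}
Let $J=(a,a+L)$ and $I=(a,a+\delta L)$, where $0<L\leq2\pi$ and $0<\delta\leq1$. If $\beta\geq-1$ and $u\in H^2(J)$ solves $-u''-\beta u=g$, then
\[
\int_J|u|^2\leq C\delta^{-3}\int_I|u|^2+C\int_J|g|^2 ,
\]
where $C$ is an absolute constant.
\end{lemma}

\subsection{Combination of Estimates}
\begin{proof}[Proof of \eqref{high}]
Let $J$ be a component of $\{W<\lambda\}$. Apply Lemma \ref{propagation} with $g=f-iqWu$ and with the $\delta$ of Lemma \ref{layer}. Since $W\geq\lambda/2$ on $I$ and $W<\lambda$ on $J$,
\[
|u|^2\leq2\lambda^{-1}W|u|^2\ \text{ on }I,\qquad |g|^2\leq2|f|^2+2q^2\lambda W|u|^2\ \text{ on }J.
\]
Hence
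\[
\int_J|u|^2\leq C\left(\lambda^{-1-3/m}+q^2\lambda\right)\int_JW|u|^2+C\int_J|f|^2,
\]
with $C$ independent of $J$. Off the components we have $|u|^2\leq\lambda^{-1}W|u|^2$. Summing over the components, adding the integral over the remaining set, and using \eqref{damping}, we obtain
\[
\|u\|^2\leq C\left(q^{-1}\lambda^{-1-3/m}+q\lambda\right)\|f\|\,\|u\|+C\|f\|^2 .
\]
Take $\lambda=q^{-\frac{2m}{2m+3}}$, which is less than $\min(1,c_0)$ for large $q$. Both terms in parentheses then equal $q^{\frac{3}{2m+3}}$, and Young's inequality gives \eqref{high}.
\end{proof}

Theorem \ref{main} is now reduced to the two lemmas.

\section{Proof of the sublevel set estimate, Lemma \ref{layer}}\label{layersection}
Put $K=\|W^{(m)}\|_{L^\infty(U)}$ and $r=\lambda^{1/m}L/(2\pi)$, so that $r\leq L$ and $r^m\leq\lambda$. Let $p$ be the Taylor polynomial of $W$ at $a$ of degree $m-1$. On $[a,a+r]$ we have $0\leq W\leq\lambda$, and Taylor's formula gives
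\[
|W-p|\leq Kr^m\leq K\lambda,\qquad |W'-p'|\leq Kr^{m-1}\leq K\lambda/r .
\]
In particular $|p|\leq(1+K)\lambda$ there. Polynomials of degree less than $m$ form a finite dimensional space, so they satisfy $\max_{[0,1]}|P'|\leq C_m\max_{[0,1]}|P|$ for some $C_m\geq1$. Taking $P(s)=p(a+rs)$ gives $|p'|\leq C_m(1+K)\lambda/r$ on $[a,a+r]$. Therefore
\[
|W'|\leq C_1\lambda/r\quad\text{on }[a,a+r],\qquad C_1=C_m(1+K)+K .
\]
Since $W(a)=\lambda$, it follows that $W\geq\lambda/2$ on $[a,a+r/(2C_1)]$. This is the lemma, with $c=1/(4\pi C_1)$. \qed

\section{Proof of the propagation estimate, Lemma \ref{propagation}}\label{propagationsection}
Let $S$ solve $S''+\beta S=0$ with $S(0)=0$ and $S'(0)=1$. Then $S'(t)$ is $\cos(t\sqrt\beta)$ if $\beta\geq0$, and $\cosh(t\sqrt{-\beta})$ if $-1\leq\beta<0$. So with $C_0=\cosh(2\pi)$,
\[
|S'(t)|\leq C_0,\qquad|S(t)|\leq C_0L\qquad\text{for }|t|\leq L .
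\]
For $x,s\in J$, variation of constants gives
\[
u(x)=S'(x-s)u(s)+S(x-s)u'(s)-\int_s^xS(x-t)g(t)\,dt .
\]
Let $d=\delta L$, and let $\varphi\geq0$ be the symmetric tent function on $I$ with integral $1$. It vanishes at the endpoints of $I$ and satisfies $\varphi\leq2/d$ and $|\varphi'|\leq4/d^2$. Multiply the last formula by $\varphi(s)$, integrate over $s\in I$, and integrate by parts in the term containing $u'$:
\[
u(x)=\int_I\big(2\varphi(s)S'(x-s)-\varphi'(s)S(x-s)\big)u(s)\,ds-\int_I\varphi(s)\int_s^xS(x-t)g(t)\,dt\,ds .
\]
Since $d\leq L$, this gives
\[
|u(x)|\leq8C_0Ld^{-2}\int_I|u|+C_0L\int_J|g| .
\]
By the Cauchy--Schwarz inequality,
\[
|u(x)|^2\leq CL^2d^{-3}\int_I|u|^2+CL^3\int_J|g|^2 .
\]
Integrating over $x\in J$ proves the lemma, because $L^3d^{-3}=\delta^{-3}$ and $L\leq2\pi$. \qed

\end{document}
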